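\documentclass[12pt]{article}
\title{The number of symplectic singularities of given maximal weight or volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
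\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
Namikawa proved that conical symplectic varieties of dimension $2d$ and maximal weight $N$ are finite in number. We determine how this number grows: for every $d\ge 2$, its logarithm lies between two positive constant multiples of $\sqrt N$. We also show that the logarithm of the number of symplectic singularities of dimension $2d$ with normalized volume at least $\varepsilon$ has exact order $\varepsilon^{-1/3}$.

For the proof we fibre a conical symplectic variety by algebraic tori over a base taken from a bounded family. The degenerate fibres define an arrangement of rational hyperplanes, which determines the variety up to polynomially many choices. We then count the arrangements.
\vspace{0.2cm}

{\em 2020 Mathematics Subject Classification}: 14B05, 14J42, 14J45, 52C35, 53D20
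\end{abstract}

\section{Introduction}

A conical symplectic variety $(X,\omega)$ consists of a normal affine variety $X=\Spec R$, where $R=\oplus_{i\ge0}R_i$ and $R_0=\C$, and a homogeneous symplectic form $\omega$ on $X_{reg}$ that extends to a resolution \cite{Bea}. Isomorphisms must respect the gradings and the forms. We normalize the weights to have greatest common divisor $1$. The maximal weight is the largest weight in a minimal system of homogeneous generators of $R$. Let $\mathcal C_d(N)$ be the number of isomorphism classes of dimension $2d$ and maximal weight $N$.

Namikawa \cite{Na1} proved that $\mathcal C_d(N)$ is finite, and he later classified the case $N=1$ \cite{Na4}. The finiteness proof applies the boundedness theorem of \cite{HMX} with Cartier index $N!$, and gives no rate of growth in $N$.

There is a parallel question that involves no grading. After work of Namikawa and Odaka \cite{NO}, Xu and Zhuang \cite{XZ3} showed that every symplectic singularity is conical (see also \cite{Od}), and deduced from \cite{Na1} that there are countably many. Let $\mathcal S_d(\varepsilon)$ be the number of analytic isomorphism classes of germs $(X,x)$ of $2d$-dimensional algebraic symplectic varieties whose normalized volume $\nvol(X,x)$, in the sense of Li \cite{Li}, is at least $\varepsilon$. The corresponding cones are bounded by \cite{XZ2}, again with no rate. Our result is the following.
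\vspace{0.2cm}

{\bf Theorem}. {\em Let $d\ge2$. There are positive constants $c$ and $C$, depending only on $d$, such that
$$\exp(c\sqrt N)\le \mathcal C_d(N)\le \exp(C\sqrt N),\qquad
\exp(c\,\varepsilon^{-1/3})\le \mathcal S_d(\varepsilon)\le \exp(C\varepsilon^{-1/3})$$
for all large $N$ and all small $\varepsilon>0$.}
\vspace{0.2cm}

The exponents do not depend on the dimension. For $d=1$ there are only Du Val singularities, and the growth is polynomial. We do not determine the best constants $c$ and $C$.
\vspace{0.2cm}

{\bf Example}. By an {\em arrangement} in a lattice we mean a finite set $\cA$ of primitive vectors, taken up to sign, with multiplicities $m_a\ge1$. For $\lambda$ in the dual space put
$$\|\lambda\|=\sum_{a\in\cA}m_a|\pr a\lambda|.$$
For a spanning arrangement in $\Z^2$, put $\mu_a=a_1\mu_1+a_2\mu_2$, and let $X(\cA)$ be the spectrum of $\oplus_{\lambda\in\Z^2}\C[\mu_1,\mu_2]\,y_\lambda$ with the product
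$$y_\lambda y_\nu=y_{\lambda+\nu}\prod_a\mu_a^{m_a(|\pr a\lambda|+|\pr a\nu|-|\pr a{\lambda+\nu}|)/2}.$$
This is a hypertoric fourfold, presented as an abelian Coulomb branch (\cite{BFN}, \S4). It is a conical symplectic variety \cite{Bel}, with $\wt\mu_i=\wt\omega=2$ and $\wt y_\lambda=\|\lambda\|$. There are about $\rho^2$ primitive vectors of length at most $\rho$. A typical subset of them gives maximal weight about $\rho^4$ and volume about $\rho^{-6}$. This explains the two exponents. The exponent $1/3$ is familiar from the count of convex lattice polygons by area \cite{Ar}, \cite{BP}.
\vspace{0.2cm}

The proof of the upper bounds has three parts. First we regrade $X$ so that it nearly minimizes the normalized volume (\S2). The divisors of very small log discrepancy over $\Proj R$ give divisors at infinity along which the Liouville form has logarithmic poles. They produce a fibration of $X$ whose geometric generic fibre is a torus (Proposition \ref{torus}). The torus may have finite monodromy, so it need not act on $X$. After this monodromy is killed, the base lies in a bounded family which is independent of $N$ and $\varepsilon$ (Proposition \ref{bounded}). This part rests on theorems of Birkar.

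Second, the degenerate fibres define an arrangement. By Poisson deformation theory, the arrangement determines $X$ up to polynomially many choices (Proposition \ref{reconstruct}). Namikawa's theorem is used here, for varieties whose maximal weight is bounded in terms of $d$.

Third, we count the arrangements (Proposition \ref{count}). A bound on the maximal weight forces many flats to contain short lattice vectors, and Beck's theorem on spanned hyperplanes makes this a strong restriction.

Our description of $X$ is modelled on that of Coulomb branches \cite{BFN} and on polyhedral divisors \cite{AH}. For a Hamiltonian action of a $d$-dimensional torus, the moment map and its discriminant arrangement were studied in \cite{Na5}. Lemma \ref{period} is a Duistermaat--Heckman argument \cite{DH}.

\section{Balanced gradings}

From now on $d\ge2$. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. The word ``bounded'' refers to such constants.

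A {\em valuation} of a function field is a positive rational multiple of some $\ord_E$. Given such a $v$, choose $t_1$ with $v(t_1)\neq0$, and units $t_2,t_3,\dots$ whose residues form a transcendence basis of the residue field. The forms $\dlog t_i$ are a basis of the logarithmic $1$-forms at the generic point of $E$. We call any basis of this module a {\em logarithmic basis}. For a rational $p$-form $\eta$, let $v(\eta)$ be the least value of its coefficients in such a basis (cf. \cite{XZ3}). We have
$$v(\eta\wedge\eta')\ge v(\eta)+v(\eta'),\qquad v(d\eta)\ge v(\eta),\qquad v(\dlog\varphi)\ge0 .$$
A logarithmic basis for the restriction of $v$ to a subfield extends to one for $v$. So $v(\eta)$ can be computed in any subfield over which $\eta$ is defined, with value $0$ if the restriction is trivial and $\eta\ne0$. If $\eta$ is logarithmic on a log smooth model on which $v$ has a centre, then $v(\eta)\ge0$. If $\eta$ generates the canonical sheaf of a normal model on which $v$ has a centre, then $v(\eta)$ is the log discrepancy of $v$.

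Let $(X,\omega)$ be conical of dimension $2d$, with function field $L$. The weight of $\omega$ is positive (\cite{Na2}, Lemma 2.2). We define the {\em degree} to be the weight divided by the weight of $\omega$. Let $\theta$ be the contraction of $\omega$ with the derivation $g\mapsto(\deg g)g$, and put $\Omega=\omega^d$. Then $d\theta=\omega$, $\deg\theta=1$ and $\deg\Omega=d$. The form $\theta$ extends to an equivariant resolution, so $v(\theta)\ge0$ for all $v$ centred on $X$. We shall use twice the following remark.
\begin{quote}
(M) Suppose that $\C^*$ acts on a normal variety with generator $\xi$, and that $\theta$ is a $1$-form which extends to a resolution. Then the function $\theta(\xi)$ vanishes at every fixed point.
\end{quote}
Indeed, an equivariant resolution has a fixed point above the given one.

Let $v_0$ be the valuation with $v_0(g)=\deg g$ for homogeneous $g$. For a $\C^*$-invariant $v$ and $h\in\Q$, there is an invariant valuation $v+hv_0$, possibly trivial, whose value on a homogeneous function or form $\eta$ is $v(\eta)+h\deg\eta$. For a prime divisor $E$ over $P=\Proj R$, let $v_E$ be the invariant extension of $\ord_E$ centred on $X\setminus\{0\}$. Then $v_E(\Omega)$ is the log discrepancy of $E$ for the klt log Fano pair $(P,\Delta)$, where $\Delta$ is the orbifold boundary (cf. \cite{Na1}, \S2). The same holds for any klt cone whose canonical sheaf has a homogeneous generator.

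Recall that $\nvol(X,0)$ is the infimum of $\nvol(v)=v(\Omega)^{2d}\vol(v)$ over valuations centred at $0$. It is attained by a real valuation which is unique up to scaling \cite{XZ1}.
\vspace{0.2cm}

{\bf Theorem} (Xu, Zhuang; \cite{XZ3}, Theorem 1.2 and \S6). {\em Every symplectic singularity is analytically isomorphic to the vertex of a conical symplectic variety. Let $(X,\omega)$ be conical, and let $\TT$ be maximal among the tori of automorphisms which contain the given $\C^*$ and have $\omega$ as an eigenform. Then the minimizer is given by a positive real grading coming from $\TT$.}
\vspace{0.2cm}

We call a grading {\em balanced} if $\nvol(v_0)\le2\,\nvol(X,0)$. The normalized volume is continuous on the cone of positive real gradings. Hence $\TT$ contains a $\C^*$ which gives a balanced grading. Until the end of \S5, the symbols $\deg$, $\theta$, $v_0$ and $P$ refer to such a grading.

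\begin{Lem}\label{alpha}
Let $0\ne g\in R$ be a sum of homogeneous elements of degree at most $k$. Then $v(g)\le Ck\,v(\Omega)$ for every $v$ centred on $X$. In particular, $g$ has multiplicity at most $Ck$ at each smooth point.
\end{Lem}

{\em Proof}. We must bound the log canonical threshold of $g$ from below. The $\C^*$-action degenerates $g$ to its top term and moves any point towards $0$. So, by semicontinuity, we may assume that $g$ is homogeneous of degree $k>0$. By equivariant resolution we may assume that $v$ is invariant.

Scale $v$ so that $v(\Omega)=d$, write $v(g)=Mk$, and put $v'=v+v_0$. The ideal $\{v'\ge m\}$ contains $g^j$ for $j=\lceil m/((M+1)k)\rceil$, and all homogeneous elements of degree at least $m$. Its colength is therefore at most $j\dim(R/gR)_{\deg<m}$. Letting $m\to\infty$ gives $\vol(v')\le 2d\vol(v_0)/(M+1)$. Since $v'(\Omega)=2d$ and the grading is balanced, $M\le C$. Q.E.D.
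\vspace{0.2cm}

Choose minimal generators $z_j$ of $R$ which are eigenfunctions of $\TT$, with characters $\chi_j$. The next lemma transfers a bound from the original weights, denoted by $\wt$, to the balanced degrees.

\begin{Lem}\label{line}
Assume that the original maximal weight is at most $N$. Let $x\in X\setminus\{0\}$, and let $\chi$ be a character of $\TT$ such that $\chi_j\in\Z_{>0}\chi$ whenever $z_j(x)\neq0$. Then $\deg\chi\le2N$.
\end{Lem}

{\em Proof}. Let $\tau$ be the character of $\omega$. We have $\deg\tau=1$, $\wt\tau\ge1$ and $\wt\chi\le N$. This settles the case $\chi\in\Q\tau$. Otherwise choose a cocharacter $\xi$ with $\tau(\xi)=0$ and $\chi(\xi)>0$. It preserves $\theta$, so $h=\theta(\xi)$ is a $\xi$-invariant Hamiltonian for $\xi$.

The group $G=\ker\chi\cap\ker\tau$, which may be disconnected, fixes $x$. Take $z_i$ with $z_i(x)\ne0$. The derivation $\{z_i,\cdot\}$ is $G$-invariant. It therefore preserves the ideal of the fixed scheme $X^G$, and also the radical of this ideal. As $\{z_i,h\}=\pm\chi_i(\xi)z_i$ is nonzero at $x$, there is $y\in X^G$ with $h(y)\neq0$.

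By (M), $\xi(t)y$ has no limit as $t\to0$. Hence some $z_j$ has $z_j(y)\neq0$ and $\chi_j(\xi)<0$. The character $\chi_j$ is trivial on $G$, so $\chi_j=p\tau-m\chi$ with integers $p$ and $m$, where $m\ge1$. From $\deg\chi_j>0$ we get $0<\deg\chi<p/m$. Finally $p\le p\wt\tau=\wt\chi_j+m\wt\chi\le(m+1)N$. Q.E.D.

\begin{Cor}\label{volN}
If the original maximal weight is at most $N$, then $\nvol(X,0)\ge cN^{-4d}$.
\end{Cor}

{\em Proof}. Lemma \ref{line} applies at each $\TT$-fixed point of $P$. A generator which does not vanish there has character $k\chi$ with $k\le N$, hence degree at most $2N^2$. By Borel's fixed point theorem, the generators of degree at most $2N^2$ have no common zero on $P$. So $2d$ of them are algebraically independent, and $\vol(v_0)\ge(2N^2)^{-2d}$. Q.E.D.

\section{Torus fibrations}

We use the following theorems of Birkar. Their bounds depend only on the dimension and on $\epsilon_0>0$.

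(B1) A klt Fano variety $V$ has a divisor $\Gamma\in|-nK_V|$, with $n$ fixed, such that $(V,\Gamma/n)$ is lc (\cite{Bi1}, Theorem 1.1).

(B2) The varieties underlying $\epsilon_0$-lc log Fano pairs form a bounded family (\cite{Bi2}, Theorem 1.1).

(B3) Let $V$ be projective and $\epsilon_0$-lc. If $D$ is a nef and big integral divisor and $D-K_V$ is pseudo-effective, then $|mD|$ is birational for a bounded $m$ (\cite{Bi3}, Theorem 1.1).

(B4) Let $V\to V'$ be a Mori fibre space with $V$ $\Q$-factorial and $\epsilon_0$-lc. Then $V'$ is $\epsilon_1$-lc for a fixed $\epsilon_1>0$, and the fibres over points of codimension one have bounded multiplicities (\cite{Bi4}, Theorem 1.1, Corollaries 1.2 and 1.3).

\begin{Lem}\label{iitaka}
Let $V$ be a $\Q$-factorial $\epsilon_0$-lc projective variety of Fano type, and let $D\ge0$ be a nef integral divisor. Then the image of $V$ under $|mD|$ has dimension $\kappa(D)$, for some $m$ bounded in terms of $\dim V$ and $\epsilon_0$.
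\end{Lem}

{\em Proof}. There is a contraction $V\to Z$ such that $D$ is the pullback of an effective ample $\Q$-divisor $D_Z$. If it is birational, apply (B3). Otherwise a $K_V$-MMP over $Z$ ends with an $\epsilon_0$-lc Mori fibre space $V_1\to V_2$ over $Z$ \cite{BCHM}. The variety $V_2$ is $\Q$-factorial and of Fano type. By (B4) it is $\epsilon_1$-lc, and a bounded multiple of the pullback of $D_Z$ to $V_2$ is integral. We conclude by induction on the dimension. Q.E.D.
\vspace{0.2cm}

The orbifold boundary of $P$ is zero. Indeed, suppose that an element of $\C^*$ fixes a divisor of $X$ pointwise. A divisor is not isotropic, since $d\ge2$, so the element preserves $\omega$. Its differential at a general point of the divisor then has determinant $1$, and the element is trivial.

Put $q=nd$, with $n$ as in (B1). There is a homogeneous $f\in R$ of degree $q$ such that $(P,\frac1n\dv f)$ is lc. For a divisor $E$ over $P$ put
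$$a_E=v_E(\Omega),\qquad h_E=v_E(f)/q,\qquad u_E=v_E-h_Ev_0 .$$
Let $S$ be the set of $E$ with $a_E<1/q$. It is finite because $P$ is klt.

\begin{Lem}\label{small}
For $E\in S$ we have $u_E(\Omega)=0$, $h_E=a_E/d$ and $u_E(\theta)\ge0$.
\end{Lem}

{\em Proof}. The valuation $u_E$ vanishes on $f$ and takes integer values in degree $0$. So it takes values in $\frac1q\Z$ on homogeneous functions and forms of integral degree. The number $u_E(\Omega)=a_E-dh_E$ is the log discrepancy of $E$ for $(P,\frac1n\dv f)$. It lies in $[0,1/q)$, hence is zero. Then $u_E(\theta)=v_E(\theta)-h_E>-1/q$, so $u_E(\theta)\ge0$. Q.E.D.
\vspace{0.2cm}

For $S'\subset S$ put $A(S')=\{g\in R;\ u_E(g)\ge0\text{ for all }E\in S'\}$. This graded algebra contains $f$ and is integrally closed in $L$.

\begin{Prop}\label{compact}
The algebra $A(S')$ is finitely generated, and the following hold.

(i) Let $0\ne\varphi\in A(S')$ be homogeneous of degree $mq$, with $m\in\Z_{>0}$. There is an lc pair $(\bar X_\varphi,\partial)$ with function field $L$, projective over $\Spec A(S')[1/\varphi]$, such that $\partial$ is reduced and $\dv\Omega=-\partial$. The components of $\partial$ are among the $u_E$, $E\in S'$, and all other prime divisors are divisors of $X$. For $\varphi=f$, all these $u_E$ and all prime divisors of $X\setminus\{f=0\}$ occur.

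(ii) We have $v(\theta)\ge0$ for every valuation $v$ of $L$ centred on $\Spec A(S')\setminus\{0\}$.

(iii) $A(S)$ has a transcendence basis $g_1,\dots,g_b$ consisting of homogeneous elements of one and the same bounded degree.
\end{Prop}

{\em Proof}. By \cite{BCHM} there is a $\Q$-factorial model of $P$ whose exceptional divisors are exactly $S'$. It is of Fano type. Let $D$ be the strict transform of $\dv f$. Its section ring is the part of $A(S')$ with degrees in $q\Z$, which gives finite generation. A $D$-MMP contracts only components of $D$, and ends with a model $P'$ on which the transform $D'$ is semiample. By Lemma \ref{small}, $(P',S'+D'/n)$ is crepant to $(P,\frac1n\dv f)$. Hence $(P',S')$ is lc.

(i) Let $P'_\varphi$ be the complement of $mD'+\dv(\varphi/f^m)$. It is projective over the open set $\{\varphi\ne0\}$ of $\Proj A(S')$. Let $\bar X_\varphi$ be the normalization of $P'_\varphi\times\Spec\C[\varphi^{\pm1}]$ in $L$, and let $\partial$ be the reduced preimage of $S'$.

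The prime divisors which dominate $P'$ are divisors of $X$, and the covering is unramified along them. Over a divisor $E$ of $P'_\varphi$ lies the invariant extension of $\ord_E$ which vanishes on $\varphi$. This is $u_E$ if $E\in S'$. Otherwise $E$ is a divisor on $P$ and the extension is $v_E$. It is then a divisor of $X$, and it is unramified because the orbifold boundary is zero. Thus the covering ramifies only along $\partial$, the pair is lc, and (i) follows.

(ii) By Lemma \ref{small}, $\theta$ is a reflexive logarithmic form on $(\bar X_\varphi,\partial)$. Such forms on lc pairs pull back to logarithmic forms on log resolutions (\cite{GKKP}, Theorem 1.5). The valuation $v$ has a centre on some $\bar X_\varphi$.

(iii) Take $S'=S$. For a general $H\sim_\Q-K_P$, the crepant transform of $(P,H)$ on $P'$ has effective boundary. So each $E$ has log discrepancy at least $a_E$ on $P'$. No member of $S$ is contracted, so $P'$ is $\frac1q$-lc. Apply Lemma \ref{iitaka} to $D'$. Q.E.D.
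\vspace{0.2cm}

Let $K$ be the fraction field of $A(S)$. It is algebraically closed in $L$. Let $(\bar F,\partial)$ be the generic fibre of $\bar X_f$ for $S'=S$, and put $r=\dim\bar F=2d-b$. Comparing prime divisors, we see that the ring of functions on $\bar F\setminus\partial$ is the localization $RK$ of $R$. Put $A=R\cap K$. Since $\bar F$ is proper, $A=A(S')$, where $S'$ consists of those $E\in S$ for which $u_E$ is trivial on $K$. So Proposition \ref{compact}(ii) applies to $A$.

\begin{Prop}\label{torus}
There are a lattice $\Lambda$ of rank $r$, a finite group $W\subset GL(\Lambda)$ and a Galois extension $\tK/K$ with group $W$, such that
$$RK\otimes_K\tK=\bigoplus_{\lambda\in\Lambda}\tK x^\lambda=\tK[x_1^{\pm1},\dots,x_r^{\pm1}],\qquad g(\tK x^\lambda)=\tK x^{g\lambda}\quad(g\in W).$$
Moreover $\theta=\sum\mu_i\dlog x_i+\beta$, where $\mu_i\in\tK$ and $\beta$ is a $1$-form of $\tK$.
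\end{Prop}

{\em Proof}. We first work over an algebraic closure $\bar K$. The restriction of $\theta$ to a log resolution of $\bar F$ is a global logarithmic form. Such forms are closed (\cite{De}, 3.2.14). So $\omega$ restricts to zero, and we can write $\omega=\sum dg_k\wedge\eta_k$. Along a valuation trivial on $K$, the $dg_k$ are part of a logarithmic basis. Hence the restrictions of the $\eta_k$ are logarithmic, thus closed, and they have no poles on $\bar F\setminus\partial$.

As $\omega$ is nondegenerate, $r$ of these restrictions are generically independent. Their product is a nonzero section of $K_{\bar F}+\partial\sim0$. So they trivialize the logarithmic cotangent sheaf in codimension one. The dual vector fields commute and span the Lie algebra of $G=\mathrm{Aut}^0(\bar F,\partial)$. Therefore $G$ is commutative and has an open orbit isomorphic to $G$, whose complement in $\bar F\setminus\partial$ has codimension at least $2$.

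It follows that $\mathcal O(G)=RK\otimes\bar K$ has dimension $r$, so $G$ is affine. Its invariant $1$-forms are logarithmic, and an exact logarithmic $1$-form is zero. So $G$ has no additive factor and is a torus.

Let $\Lambda$ be the group of units of $RK\otimes\bar K$ modulo $\bar K^*$. Let $W$ be the image of the Galois group in $GL(\Lambda)$, and let $\tK$ be the fixed field of the kernel. By Hilbert's Theorem 90, the $x_i$ can be chosen over $\tK$. Write $\theta=\sum\mu_i\dlog x_i+\sum\varphi_k\,dg_k$. By Proposition \ref{compact}(ii), the coefficients have no poles on a smooth toric compactification over $\tK$. So they lie in $\tK$. Q.E.D.
\vspace{0.2cm}

The order of $W$ is bounded, by Minkowski's theorem. Up to a nonzero constant,
$$\Omega=\Omega_B\wedge\dlog x_1\wedge\dots\wedge\dlog x_r,\qquad \Omega_B:=d\mu_1\wedge\dots\wedge d\mu_r\wedge(d\beta)^{d-r}.$$
Hence $r\le d$, $b\ge2$, and the $\mu_i$ are algebraically independent. For $\xi$ in the dual lattice $\Lambda^\vee$ put $\mu_\xi=\sum\xi_i\mu_i$. Then $g\mu_\xi=\mu_{g\xi}$ for $g\in W$, so $\tK=K(\mu)$.

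Put $\tL=L\tK$, and extend the degree derivation to $\tL$. Its contraction with $\omega$ is $\theta$, so it sends $\mu_i$ to $\mu_i$. Thus $\tL$ is obtained from a Galois extension of the degree $0$ subfield of $L$, and the grading extends to $\tL$ with $\deg\mu_i=1$.

We call the elements of $\tK x^\lambda$ {\em monomials} of exponent $\lambda$. For $z\in R$, write $z=\sum z_\lambda$ as a sum of monomials, and put $\supp z=\{\lambda;\ z_\lambda\ne0\}$. The group $\C^*$ acts trivially on $\Lambda$. So the $z_\lambda$ are homogeneous if $z$ is, and we may take the $x_i$ homogeneous.

Let $\tR$ be the integral closure of $R$ in $\tL$. Then $\tA=\tR\cap\tK$ is the integral closure of $A$ in $\tK$. Put
$$\tX=\Spec\tR,\qquad B=\Spec\tA,\qquad T=\mathrm{Hom}(\Lambda,\C^*).$$
A {\em root} is a primitive $\alpha\in\Lambda^\vee$, taken up to sign, such that $s\alpha=-\alpha$ for a reflection $s\in W$. Let $\delta$ be the product of the $\mu_\alpha$ over all roots.

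The $T$-invariant extensions of a valuation $w$ of $\tK$, or of the trivial valuation $w=0$, are
$$v_{w,k}\Big(\sum\varphi_\lambda x^\lambda\Big)=\min_\lambda\big(w(\varphi_\lambda)+\pr k\lambda\big),\qquad k\in\Lambda^\vee_\Q .$$
The $\dlog x_i$ complete a logarithmic basis for $w$ to one for $v_{w,k}$. In particular $v_{w,k}(\Omega)=w(\Omega_B)$.

\begin{Lem}\label{mu}
We have $\mu_i\in\tA$. For every $w$ centred on $B$ and every basis $\mu_i'$ of $\sum\C\mu_i$,
$$w(\Omega_B)\ge w(d\mu_1\wedge\dots\wedge d\mu_r)\ge\sum w(\mu'_i).$$
\end{Lem}

{\em Proof}. If $w$ is centred on $B\setminus\{0\}$, then $v_{w,0}(\theta)\ge0$ by Proposition \ref{compact}(ii). This means $w(\mu_i)\ge0$ and $w(\beta)\ge0$. As $b\ge2$, we get $\mu_i\in\tA$. Adding positive multiples of $v_0$ gives $w(\beta)\ge0$ for all invariant $w$ centred on $B$. An equivariant log resolution then gives it for all $w$ centred on $B$. The inequalities follow. Q.E.D.

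\begin{Lem}\label{divisor}
Let $v$ be the order along a prime divisor of $\tX$ which does not dominate $B$. Put $w=v|_{\tK}$ and $k_v=(v(x_i))_i\in\Lambda^\vee$. Then $w$ has value group $\Z$, and $w(\Omega_B)=1$. For a uniformizer $t$ of $w$, the form $\beta+\mu_{k_v}\dlog t$ is regular along $w$. One of the following holds.

(a) $v$ is unramified over $X$, and $v=v_{w,k_v}$.

(b) The inertia group of $v$ is generated by a reflection, with root $\alpha$, and $w(\mu_\alpha)=1$.
\end{Lem}

{\em Proof}. Suppose first that the $\tK$-linear derivations $x_i\partial/\partial x_i$ preserve the valuation ring $\mathcal O_v$. Then $\mathcal O_v\cap\tK[x^{\pm1}]$ is $T$-stable. Every nonzero Laurent polynomial has a power whose value lies in $w(\tK^*)$. It follows that $v$ is $T$-invariant.

This applies if $v$ is unramified. In that case $\omega$ is nondegenerate along $v$, and these derivations are Hamiltonian fields of the regular functions $\pm\mu_i$. We get $w(\Omega_B)=v(\Omega)=1$. It also applies whenever equality holds in $v(\Omega)\ge w(\Omega_B)$, since the $\dlog x_i$ then complete a logarithmic basis for $w$ to one for $v$.

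Now let the inertia group be generated by $g$ of order $\rho>1$, so that $v(\Omega)=\rho$. The element $g$ acts trivially on the residue field and nontrivially on $\Lambda$. So $v$ is not $T$-invariant, and $w(\Omega_B)<\rho$. Let $g$ act on $\mathfrak m_v/\mathfrak m_v^2$ by $\zeta$. Take an eigenbasis with $g\mu_i'=\zeta^{n_i}\mu_i'$ and $0\le n_i<\rho$. Then $v(\mu'_i)\equiv n_i$ modulo $\rho$. Suppose that $j$ of the $n_i$ are nonzero. The eigenvalues are stable under complex conjugation, so Lemma \ref{mu} gives
$$\rho>w(\Omega_B)\ge\sum v(\mu'_i)\ge\sum n_i=j\rho/2 .$$
Hence $j=1$, $\rho=2$ and $w(\Omega_B)=w(\mu_\alpha)=1$.

In both cases the value group of $w$ contains $1$. The elements $x_i'=x_it^{-v(x_i)}$ are units at $v$. So $\beta+\mu_{k_v}\dlog t=\theta-\sum\mu_i\dlog x_i'$ is regular along $v$, and hence along $w$. Q.E.D.
\vspace{0.2cm}

By this lemma $\tR[1/\delta]$ is $\Lambda$-graded. So $T$ acts on $\tX\setminus\{\delta=0\}$, with quotient $B\setminus\{\delta=0\}$. We also note:
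\begin{quote}
(L) Given $w$ centred on $B$ and finitely many monomials in $\tR$, some $v_{w,k}$ is nonnegative on all of them.
\end{quote}
This is Farkas' lemma, because any product of these monomials with exponent $0$ lies in $\tA$.

We regard $\mu$ as a morphism $B\to\Lambda_\C$. For a linear subspace $V$, let $B_V$ be the scheme $\mu^{-1}(V)$.

\begin{Prop}\label{base}
(i) $B$ is klt, and $\Omega_B$ generates its canonical sheaf.

(ii) Each $B_V$ is a normal klt variety of dimension $2(d-r)+\dim V$, and its regular locus lies in $B_{reg}$.

(iii) $B_0$ is a conical symplectic variety or a point, and $\mu$ is a flat graded Poisson deformation of $B_0$.

(iv) In Lemma \ref{divisor}, $w$ is a prime divisor of $B$. Every prime divisor of $B$ occurs in this way.
\end{Prop}

{\em Proof}. The ring $\tA$ is the locally finite intersection of the valuation rings of the $w$ in Lemma \ref{divisor}. So every prime divisor of $B$ occurs, and $\Omega_B$ is a generator. Let $w$ be centred on $B$. If $w$ is nontrivial on $\C(\mu)$, then $w(\Omega_B)>0$ by Lemma \ref{mu}. Otherwise $w(\delta)=0$. By (L), some $v_{w,k}$ is then centred on $X$, and $w(\Omega_B)=v_{w,k}(\Omega)>0$. This proves (i).

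For each prime divisor $w$ of $B$, choose a divisor $v_w$ of $\tX$ above it, and put
$$D_i=\sum_wv_w(x_i)\,w .$$
If the $\varphi_i$ are local equations of the $D_i$ on $B_{reg}$, then
\begin{equation}\label{local}
\beta_{loc}=\beta+\sum\mu_i\dlog\varphi_i
\end{equation}
is regular by Lemma \ref{divisor}. The forms $d\beta_{loc}$ agree modulo the $d\mu_i$.

We prove (ii) by descending induction on $V$. At the same time we show that $\Omega_V=d\mu_V\wedge(d\beta_{loc})^{d-r}$ generates the canonical sheaf of $B_V$, where $d\mu_V$ is a constant volume form on $V$. Assume this for $V$. The line bundles $\mathcal O(D_i)$ and the forms $\beta_{loc}$ restrict to $(B_V)_{reg}$. Pass to a small $\Q$-factorialization of $B_V$. Allowing rational multiples of $\dlog\varphi_i$ in (\ref{local}), we obtain a reflexive form $\beta_{loc}$ near each of its points.

Let $w$ be centred on $B_V$. Let $\psi$ be a polynomial on $V$ such that $d\psi\ne0$ at the generic point of the image of the centre. Near the centre we have $\Omega_V=d\psi\wedge\eta$, where $\eta$ is a reflexive $(\dim B_V-1)$-form. On a klt variety, such a form extends to a section of $\Omega^{\dim B_V-1}(\log E)(-E)$ on a log resolution with exceptional divisor $E$ (\cite{KS}, Theorem 1.6). Therefore
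\begin{equation}\label{plt}
w(\Omega_V)\ge w(\psi),\quad\text{with strict inequality if $w$ is exceptional over $B_V$.}
\end{equation}
Take $\psi$ linear, with kernel $V'$. Then (\ref{plt}) says that $(B_V,B_{V'})$ is plt. So the Cartier divisor $B_{V'}$ is reduced, normal and klt. It is a cone, hence connected. The variety $B_V$ is smooth along $(B_{V'})_{reg}$, and $\Omega_{V'}$ is the residue of $\Omega_V/\psi$. This proves (ii).

As $B$ is Cohen--Macaulay, $\mu$ is flat. The form $d\beta_{loc}$ is symplectic on the fibres of the smooth locus of $\mu$. On $B_0$ it extends to a resolution, by \cite{GKKP}, Theorem 1.4. Its Poisson bracket extends to $B$ by normality. This proves (iii).

Finally suppose that $w$ in Lemma \ref{divisor} is exceptional. If it is nontrivial on $\C(\mu)$, we can choose $\psi$ with $w(\psi)\ge1$, and (\ref{plt}) contradicts $w(\Omega_B)=1$. Otherwise the divisor $v$ dominates $\Lambda_\C$. Since $\mu_\xi=\theta(\xi)$, remark (M) shows that $T$ has finite stabilizers over any point of $\Lambda_\C$ which lies on no rational hyperplane. Over such a point the fibres of $\tX\to B$ are single orbits. So the image of the divisor has dimension $2d-1-r=b-1$, a contradiction. Q.E.D.
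\vspace{0.2cm}

For a prime divisor $w$ of $B$, let $I_w$ be the convex hull of the points $k_v$, where $v$ runs over the divisors of $\tX$ above $w$. For two such divisors $v$ and $v'$, Lemma \ref{divisor} shows that $\mu_{k_v-k_{v'}}$ vanishes on $w$. So $I_w$ is a point unless $w$ is the prime divisor $w_a=\dv\mu_a$ of a primitive $a\in\Lambda^\vee$. In that case $I_w$ is a translate of $[0,m_a]a$, with an integer $m_a\ge0$. The vectors $a$ with $m_a>0$ form {\em the arrangement $\cA$ of $X$}.

Note that $\varphi x^\lambda\in\tR$ if and only if $w(\varphi)+\pr k\lambda\ge0$ for all $w$ and all $k\in I_w$. Consequently:
\begin{quote}
(D) If $y,y'\in\tR$ are monomials of exponents $\lambda,\lambda'$ and $\pr a{\lambda+\lambda'}=0$, then $\mu_a^{m_a|\pr a\lambda|}$ divides $yy'$ in $\tR$.
\end{quote}

\begin{Lem}\label{ramified}
Let $v$ be as in Lemma \ref{divisor}(b), with reflection $s$, so that $w=w_\alpha$. The segment $I_w$ and the action of $s$ on $\tL$ leave at most two possibilities for $v$. For $z\in R$ and $\lambda\in\supp z$, we have $v(z_\lambda)\ge-2\max_{\nu\in\supp z}|\pr\alpha\nu|$.
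\end{Lem}

{\em Proof}. The reflection $s$ reverses $I_w$ and fixes $v$. So $k_v$ is the midpoint of $I_w$. With $x_i'$ as above, consider the regular scheme $\Spec\mathcal O_w[x'^{\pm1}]$. Its canonical sheaf is generated by $\Omega$.

Take a primitive $\nu_0\in\Lambda$ with $s\nu_0=-\nu_0$. Then $s(x'^{\nu_0})=\gamma x'^{-\nu_0}$ for a unit $\gamma\in\mathcal O_w$. As $s$ acts trivially on the residue field of $v$, the centre of $v$ lies in $\{t=0,\ x'^{2\nu_0}=\gamma\}$. This set has codimension $2$ and at most two components. Since $v(\Omega)=2$, the valuation $v$ is the multiplicity along one of these components.

Put $j=\min_\lambda v(z_\lambda)$. The reduction of $t^{-j}z$ modulo $t$ is a nonzero Laurent polynomial with exponents in $\supp z$. It vanishes to order at least $-j$ along the centre, which is defined by a polynomial in $x'^{\nu_0}$. As $\pr\alpha{\nu_0}\neq0$, the width of $\supp z$ with respect to $\alpha$ is at least $-j$. Q.E.D.

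\section{Boundedness of the base}

Let $Q\subset\Lambda_\R$ be the convex hull of the sets $\supp z_j/\deg z_j$. It is a $W$-invariant rational polytope with $0$ in its interior. If $z\in R$ has degree at most $k$, then $\supp z\subset kQ$.

\begin{Lem}\label{Q}
(i) $-Q\subset CQ$.

(ii) If $z\in R$ has degree at most $k$, then $\delta^{\lfloor Ck\rfloor}z_\lambda\in\tR$ for all $\lambda$.

(iii) For rational $\lambda\in Q$, there are $j\ge1$ and nonzero homogeneous monomials $y_\pm\in\tR$ of exponents $\pm j\lambda$ and degrees at most $Cj$. Moreover $\|\lambda\|\le C$.
\end{Lem}

{\em Proof}. (i) Let $0\ne\xi\in\Lambda^\vee$ be $W$-invariant, and put $h=\max_Q(-\xi)$. The valuation $v=v_{0,\xi}+hv_0$ is centred on $X$, and $v(\Omega)=dh$. Since $\mu_\xi\in R$, its Hamiltonian field grades $R$ by the value of $\pr\xi\lambda$. Apply Lemma \ref{alpha} to $v$ and to the components of the $z_j$ for this grading. We get $\max_Q\xi\le Ch$.

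Hence the image $\bar Q\subset Q$ of $Q$ under averaging over $W$ satisfies $-\bar Q\subset C\bar Q$. For $\lambda\in Q$ with average $\bar\lambda$, we have $-\lambda=\sum_{g\ne1}g\lambda-|W|\bar\lambda\in CQ$.

(ii) By Lemmas \ref{divisor} and \ref{ramified}, it suffices to bound each root $\alpha$ on $Q$. Over $\tK$, the components of $\partial\subset\bar F$ give valuations $v_{0,\zeta}$. We scale them to extend the $u_E$. The vectors $\zeta$ span $\Lambda_\Q^\vee$, because $\bar F$ is complete. On $Q$ we have $\zeta\ge-h_E\ge-1$, so $|\zeta|\le C$ by (i).

Let $s$ be the reflection with root $\alpha$, and choose $\zeta$ with $s\zeta\neq\zeta$. The function $x^\lambda/s(x^\lambda)$ has degree $0$. So its value $\pr{\zeta-s\zeta}\lambda$ lies in $|W|^{-1}\Z$. Thus $|W|(\zeta-s\zeta)$ is a nonzero integral multiple of $\alpha$, and it is bounded on $Q$.

(iii) Write $\lambda$ and $-\lambda/C$ as rational convex combinations of the points defining $Q$, and multiply suitable powers of the monomials in (ii). This gives $y_\pm$. By (D), $j\|\lambda\|\le\deg(y_+y_-)$. Q.E.D.

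\begin{Prop}\label{bounded}
The graded varieties $B$ form a bounded family which depends only on $d$. There are boundedly many possibilities for the conical symplectic variety $B_0$.
\end{Prop}

{\em Proof}. Let $w$ be an invariant valuation centred on $B$. By (L) and Lemma \ref{Q}(ii), some $v=v_{w,k}+hv_0$ with $h=Cw(\delta)$ is centred on $X$. Lemma \ref{mu} gives $w(\delta)\le Cw(\Omega_B)$, so $v(\Omega)\le Cw(\Omega_B)$. Apply Lemma \ref{alpha} to the norm in $A$ of a nonzero homogeneous $g\in\tA$. We obtain
\begin{equation}\label{alphaB}
w(g)\le C(\deg g)\,w(\Omega_B).
\end{equation}

Now let $w$ be attached, as in \S2, to a divisor $E$ over $\Proj\tA$. Take the $g_i$ of Proposition \ref{compact}(iii), and write $dg_1\wedge\dots\wedge dg_b=J\Omega_B$. Then $J\in\tA$ has bounded degree. Suppose that $w(\Omega_B)$ is smaller than a suitable $c$. By (\ref{alphaB}), the numbers $w(g_i)$ and $w(J\Omega_B)$ all lie in $[0,1)$. The integers $w(g_i/g_1)$ therefore vanish. So the top form $\eta=d(g_2/g_1)\wedge\dots\wedge d(g_b/g_1)$ of $\Proj\tA$ is regular along $E$, that is, $w(\eta)\ge1$. This contradicts $J\Omega_B=g_1^b\dlog g_1\wedge\eta$.

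Hence $\Proj\tA$, with its orbifold boundary $\Delta$, is a $c$-lc log Fano pair. The standard coefficients of $\Delta$ then lie in a finite set. By (B2) these pairs are bounded. So $H=-\rho(K_{\Proj\tA}+\Delta)$ is very ample of bounded degree for a bounded $\rho$ (cf. \cite{Bi1}, \S2).

Let the degrees in $\tA$ generate $\frac1l\Z$. Then $H$ is $\Q$-linearly equivalent to $\rho dl$ times the ample $\Q$-divisor which defines the cone $B$. The latter has bounded denominators, so intersection with $H^{b-2}$ bounds $l$. The sections of $H$ contain a system of parameters of degree $\rho d$. The ring $\tA$ is Cohen--Macaulay with negative $a$-invariant. It is therefore free of bounded rank over these parameters, with a basis in degrees at most $b\rho d$.

This bounds $B$, and it bounds the maximal weight of $B_0$. The last assertion follows from Namikawa's theorem \cite{Na1}. Q.E.D.

\begin{Prop}\label{basis}
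Assume that $\nvol(X,0)\ge\varepsilon$. There are a basis $e_1,\dots,e_r$ of $\Lambda$ and integers $\sigma_i\ge1$ such that
$$e_i\in\sigma_iQ,\qquad \prod\sigma_i\le C/\varepsilon,\qquad Q\subset[-C,C]^r .$$
In these coordinates the zonotope $\sum m_a[-a,a]$ lies in the box $\prod[-C\sigma_i,C\sigma_i]$.
\end{Prop}

{\em Proof}. By Lemma \ref{alpha}, applied to norms, a nonzero element of $\tR$ of degree at most $k$ has multiplicity at most $Ck$ at a general point. Counting jets, we see that a space of such elements has dimension at most $(Ck+1)^p$ if the ratios of its members lie in a field of transcendence degree $p$.

Suppose that $M\nu\in Q$, with $0\ne\nu\in\Lambda$ and $M\in\Z_{>0}$. Lemma \ref{Q}(iii) gives a monomial $y\in\tR$ of exponent $jM\nu$ and degree at most $Cj$. Choose nonzero monomials $y_i\in\tR$ of exponent $i\nu$ for $0\le i<jM$. The products $g_1^{n_1}\cdots g_b^{n_b}y^{n_0}y_i$ are linearly independent and lie in $\tK(x^\nu)$. For large $k$, at least $cMk^{b+1}$ of them have degree at most $k$. Hence $M\le C$. So the first successive minimum of $Q\cap-Q$ is at least $c$.

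By Lemma \ref{Q}(ii), the same dimension bound gives
$$\dim R_{\deg\le k}\le\#(kQ\cap\Lambda)\,(Ck+1)^b .$$
So $\vol Q\ge c\varepsilon$. Minkowski's second theorem now gives a basis with $e_i\in\sigma_iQ$, where the $\sigma_i$ are comparable to the successive minima and $\vol Q\cdot\prod\sigma_i\le C$. By Cramer's rule, the $i$-th coordinate is at most $C/\sigma_i$ in absolute value on $Q$. Finally $\|e_i\|\le C\sigma_i$ by Lemma \ref{Q}(iii). Q.E.D.

\begin{Prop}\label{flat}
Assume that the original maximal weight is at most $N$. Let $U\subset\Lambda^\vee_\R$ be a subspace which is spanned by members of $\cA$ and contains no root. Then $V=U^\perp$ is spanned by vectors $\lambda\in\Lambda$ with $\|\lambda\|\le CN$.
\end{Prop}

{\em Proof}. Let $\mathfrak q$ be the generic point of $B_{V_\C}$, with residue field $\kappa$. Then $\tA_{\mathfrak q}$ is regular and $\delta\notin\mathfrak q$. So $\tR_{\mathfrak q}=\oplus_\lambda\tA_{\mathfrak q}y_\lambda$ for suitable monomials $y_\lambda$. The divisors $w_a$ through $\mathfrak q$ are those with $a\in U$. Hence $y_\lambda$ is a unit for $\lambda\in V$.

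If $\lambda\notin V$ and $\lambda+\nu\in V$, then $y_\lambda y_\nu\in\mathfrak q\tR_{\mathfrak q}$ by (D). Thus $\mathfrak q\tR_{\mathfrak q}+\sum_{\lambda\notin V}\tA_{\mathfrak q}y_\lambda$ is an ideal, with quotient $\kappa[V\cap\Lambda]$. We obtain a homomorphism $\pi:R\to\kappa[V\cap\Lambda]$ with $\supp\pi(z)\subset\supp z$. The target is integral over $\kappa[\pi(R)]$, so the sets $\supp\pi(z_j)$ span $V$.

Consider the pointed cone generated by the pairs $(\nu,\chi_j)$ with $\nu\in\supp\pi(z_j)$. The map $\pi$ and the $\TT$-grading define a homomorphism from $R$ to the monoid algebra of this cone over $\kappa$. Let $(\lambda,\chi)$ be the primitive vector on an extremal ray, and project to the monoid algebra of that ray. The kernel in $R$ is a prime ideal. It omits exactly those $z_j$ for which one of the pairs $(\nu,\chi_j)$ lies on the ray.

Apply Lemma \ref{line} at a general point of the corresponding subvariety. It gives $\deg\chi\le2N$. Since $\lambda/\deg\chi\in Q$, we get $\|\lambda\|\le CN$. These vectors $\lambda$ span $V$. Q.E.D.

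\section{Reconstruction from the arrangement}

In this section $\nvol(X,0)\ge\varepsilon$, where $\varepsilon\le1/2$. We identify $\Lambda$ with $\Z^r$ by Proposition \ref{basis}.

\begin{Lem}\label{classes}
Let $Z$ be a smooth projective rationally connected variety of dimension $p\ge2$, with a very ample divisor $H$ and a dense open subset $Z^\circ$. Suppose that these data lie in a bounded family, and let $M\ge2$. Consider the classes $\gamma\in\mathrm{Pic}(Z^\circ)$ such that some $j\gamma$, $j\ge1$, is represented by an effective divisor whose closure has degree at most $jM$. Their number is at most $M^C$.
\end{Lem}

{\em Proof}. By the Hodge index theorem,
$$|D|^2=2(D\cdot H^{p-1})^2/H^p-D^2\cdot H^{p-2}$$
is positive definite on $\mathrm{Pic}(Z)_\R$. Adjunction on a general surface section gives $|D|\le C\deg D$ for prime $D$, and hence for effective $D$. The boundary divisors are bounded in number and degree. After subtracting integral multiples of them, we can therefore lift $\gamma$ to a class of norm at most $CM$ in $\mathrm{Pic}(Z)$. This group has bounded rank and torsion, and $H^p|D|^2$ is an integer. A packing argument finishes the proof. Q.E.D.
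\vspace{0.2cm}

Apply Lemma \ref{Q}(iii) to $e_i/\sigma_i$. It gives $j\ge1$, a divisor $D_i'$ on $B$ and a homogeneous $\psi_i=y_+y_-\in\tA$ such that
\begin{equation}\label{size}
D_i'\sim jD_i,\qquad0\le D'_i\le\dv\psi_i,\qquad\deg\psi_i\le Cj/\varepsilon .
\end{equation}
The varieties $B$ and $B_0$ are cones over log Fano pairs, so their smooth projective models are rationally connected. By Proposition \ref{bounded}, Lemma \ref{classes} applies to $B_{reg}$. Thus, for a given $B$, there are at most $\varepsilon^{-C}$ possibilities for the classes of the $D_i$.

\begin{Lem}\label{period}
There are at most $\varepsilon^{-C}$ possibilities for the graded morphism $\mu:B\to\C^r$, up to isomorphism over $\C^r$.
\end{Lem}

{\em Proof}. We may fix $B_0$ and assume $0<r<d$. Fix a $\Q$-factorial terminalization $Y\to B_0$, and put $\mathfrak p=H^2(Y_{reg},\C)$, with linear functions in degree $1$. We recall the following from \cite{Na3}, \cite{KV} and \cite{Lo}, \S2.

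There are a finite group $W_0\subset GL(\mathfrak p)$ and graded Poisson deformations $\mathcal B\to\mathfrak p/W_0$ of $B_0$ and $\mathcal Y\to\mathfrak p$ of $Y$. There is a projective Poisson morphism $\mathcal Y\to\mathcal B\times_{\mathfrak p/W_0}\mathfrak p$, which is birational on each fibre. Every graded Poisson deformation of $B_0$ over a positively graded base is induced from $\mathcal B$ by an equivariant map. Along a line $s\mapsto sp$, the de Rham class of the relative symplectic form of $\mathcal Y$ has derivative $p$ at $s=0$.

Let $\Phi:\C^r\to\mathfrak p/W_0$ induce $B$. Take a general $t\in\C^r$, put $\ell=\C t$, and let $p$ lift $\Phi(t)$. Pulling back $\mathcal Y$ by $s\mapsto sp$ gives a birational morphism $\mathcal Y_\ell\to B_\ell$. Its exceptional divisors dominate $\ell$.

On a fibre, the restriction of the symplectic form to an exceptional divisor has corank one. It is also generically pulled back from the centre (\cite{Ka}, Lemma 2.9). So the centres have codimension $2$, and $B_\ell$ has transversal Du Val singularities at their generic points. Only finitely many types occur in the family $\mathcal B$. Hence there is a bounded integer $\iota$ such that $\iota D_i|_{B_\ell}$ is Cartier at these generic points.

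We can therefore define the pullback $\hat D_i$ of $D_i|_{B_\ell}$ to $\mathcal Y_\ell$, and $\iota\hat D_i$ is integral. Reflexive forms extend over resolutions of Du Val singularities. So formula (\ref{local}), with $\hat D_i$ in place of $D_i$, gives regular local primitives of the relative symplectic form on the smooth locus of $\mathcal Y_\ell\to\ell$. Here $\mu_i=st_i$. Comparing the primitives on overlaps, we find that the de Rham class is $s\sum t_ic_1(\hat D_i)$, with a fixed normalization of $c_1$. Chern classes are horizontal, so
$$p=\sum t_i\gamma_i,\qquad\gamma_i=c_1\big(\mathcal O(\iota\hat D_i)|_{Y_{reg}}\big)/\iota .$$

Pull back (\ref{size}) to $\mathcal Y_\ell$, remove the multiples of the principal divisor $Y$, and restrict to $Y_{reg}$. This represents a multiple of $\mathcal O(\iota\hat D_i)|_{Y_{reg}}$ by an effective divisor bounded by the divisor of a function on $B_0$, with the same degree estimate. By Lemma \ref{classes}, $(\gamma_1,\dots,\gamma_r)$ lies in a fixed set of at most $\varepsilon^{-C}$ elements. One element of this set occurs for a Zariski dense set of $t$. Then $\Phi(t)$ is the image of $\sum t_i\gamma_i$ for all $t$. Q.E.D.

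\begin{Prop}\label{reconstruct}
A given arrangement in $\Z^r$ arises from at most $\varepsilon^{-C}$ germs $(X,0)$ with $\nvol(X,0)\ge\varepsilon$.
\end{Prop}

{\em Proof}. The group $W$ preserves $Q$. By Proposition \ref{basis}, its matrices have entries at most $C/\varepsilon$ in absolute value. So we may fix $W$, and by Lemma \ref{period} we may fix $(B,\mu)$.

Let $G$ be the group of graded automorphisms of $B$ over $\C^r$. The graded actions of $W$ on $B$ which lift its action on $\C^r$ form an algebraic set. This set has a bounded number of components, by Proposition \ref{bounded}. The $G$-orbits in it are open, since $H^1(W,\mathrm{Lie}\,G)=0$. So we may fix the action of $W$ on $B$.

Choose a sign for each $a\in\cA$. In the definition of the $D_i$, take $v_w$ at the initial point of $I_w$. We may fix the classes of the $D_i$, as noted after (\ref{size}). After multiplying the $x_i$ by elements of $\tK^*$, we may fix the $D_i$ themselves. The arrangement now determines all the segments $I_w$.

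The action of $W$ on $\tL$ has the form $g(x^\lambda)=\varphi_{g,\lambda}x^{g\lambda}$. It permutes the segments $I_w$ by affine maps. The linear parts are known, and the translation parts are the orders of the $\varphi_{g,\lambda}$. So these orders are determined, and the $\varphi_{g,\lambda}$ are determined up to constants. Two such actions thus differ by a cocycle of $W$ in $T$. Conjugation by $T$ does not change the $I_w$, and $H^1(W,T)\cong H^2(W,\Lambda^\vee)$ has bounded order. So we may fix the action on $\tL$.

The ring $\tR$ is cut out of $\tK[x^{\pm1}]$ by the divisors of Lemma \ref{divisor}. Over a given $w$, the conditions imposed by the divisors of type (a) depend only on the convex hull of their points $k_v$. This hull is $I_w$, unless $w=w_\alpha$ for a root $\alpha$. For a root it is a lattice subsegment of $I_w$, possibly empty, and $m_\alpha\le C/\varepsilon$. For the divisors of type (b) there are boundedly many choices, by Lemma \ref{ramified}. Altogether we get at most $\varepsilon^{-C}$ algebras $R=\tR^W$.

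The algebra determines the germ at the vertex. Indeed, given two good $\C^*$-actions, consider the group which they generate. Its orbits are locally closed. The orbits of the two vertices have the same closure, so they coincide. Q.E.D.

\section{Counting arrangements}

We shall use the following theorem.
\vspace{0.2cm}

{\bf Theorem} (Beck \cite{Bec}). {\em For each $k\ge1$ there are $\beta_k,\gamma_k>0$ with the following property. If $m$ points of $\R^k$ are given and no hyperplane contains more than $\beta_km$ of them, then they span at least $\gamma_km^k$ hyperplanes.}
\vspace{0.2cm}

We also use three standard facts on a symmetric convex body in bounded dimension. It contains at least $c$ times its volume of lattice points. If its lattice points span the space, it contains at most $C$ times its volume of them. The product of its volume and the volume of its polar body is at most $C$.

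\begin{Prop}\label{count}
Let $M\ge2$ and $r\le d$. Consider the arrangements in $\Z^r$ with $\sum m_a|a|\le M^C$ which satisfy one of the following conditions.

(a) The zonotope $\sum m_a[-a,a]$ contains at most $CM^3$ lattice points.

(b) There is a set of at most $C$ nonzero vectors, called roots, for which the conclusion of Proposition \ref{flat} holds with $N=M^2$.

The number of these arrangements is at most $\exp(CM)$.
\end{Prop}

{\em Proof}. Let $\cA'\subset\cA$ consist of $m$ vectors, each of multiplicity at least $t\ge1$. Assume that $m$ exceeds a suitable constant. Fix $\beta_0<1/2$ smaller than $\beta_1,\dots,\beta_r$. Choose a rational subspace $\Pi$, of least dimension $s$, such that $\cA''=\cA'\cap\Pi$ has at least $\beta_0^{r-s}m$ elements. Then $s\ge2$, and each proper subspace of $\Pi$ contains fewer than $\beta_0|\cA''|$ of these elements. Put $Z=\sum_{a\in\cA''}[-a,a]$, and measure volumes by the lattice $\Pi\cap\Z^r$. We claim that
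\begin{equation}\label{zon}
\vol Z\le Cm^{s+1}\Big(\frac M{m\sqrt t}\Big)^{k},\qquad\text{where $k=3$ or $k=2s$.}
\end{equation}

In case (a) we have $t^s\vol Z\le CM^3$, which gives (\ref{zon}) with $k=3$.

In case (b), apply Beck's theorem in an affine chart of the projective space of $\Pi$. The set $\cA''$ spans at least $cm^{s-1}$ hyperplanes $U$ of $\Pi$. At most $m^{s-2}$ of them contain a given nonzero vector. So at least $cm^{s-1}$ of them contain no root, and these have zero intersection.

For each such $U$ there is a lattice vector $\lambda\in U^\perp$ which is nonzero on $\Pi$ and has $\|\lambda\|\le CM^2$. Its restriction to $\Pi$ is a lattice point of $(CM^2/t)Z^*$, where $Z^*$ is the polar body. These restrictions are distinct and span the dual of $\Pi$. Hence $(M^2/t)^s\vol Z^*\ge cm^{s-1}$. This gives (\ref{zon}) with $k=2s$.

Choose real coordinates on $\Pi$ in which $Z$ lies between the unit cube and a bounded multiple of it. In these coordinates the lengths of the members of $\cA''$ have bounded sum. So at least half of them lie in $(C/m)Z$, and this half spans $\Pi$. Choose $a_1,\dots,a_s$ in it with maximal absolute determinant. By Cramer's rule, the parallelepiped $\sum[-a_i,a_i]$ contains the whole half. It lies in $(C/m)Z$. By (\ref{zon}) it has at most
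$$Cm\big(M/(m\sqrt t)\big)^k$$
lattice points, and at least $cm$ of them belong to $\cA'$. Comparing these two numbers, we find
\begin{equation}\label{mult}
\#\{a;\ m_a\ge t\}\le CM/\sqrt t+C .
\end{equation}

We now encode the set $\cA$ in rounds, taking $t=1$. Suppose that $m$ vectors remain. We record $m$, the vectors $a_1,\dots,a_s$, and the set of remaining vectors in the parallelepiped. Then we remove this set. A round has at most $M^C(CM/m)^{Cm}$ outcomes. The numbers $m$ start below $CM$ and decrease at least geometrically. So there are at most $C\log M$ rounds, and $\sum m\log(CM/m)\le CM$. A bounded number of vectors is left at the end, and they cost a factor $M^C$. Thus there are at most $\exp(CM)$ sets $\cA$.

By (\ref{mult}) and $m_a\le M^C$, we have $\sum\log m_a\le CM$. The number of systems of multiplicities with this property is at most
$$e^{2CM}\sum_{(m_a)}\prod_am_a^{-2}=e^{2CM}(\pi^2/6)^{|\cA|},$$
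which is again at most $\exp(CM)$. Q.E.D.
\vspace{0.2cm}

We turn to the lower bounds.

\begin{Prop}\label{lower}
For large $N$ there are at least $\exp(c\sqrt N)$ conical symplectic varieties of dimension $2d$ and maximal weight exactly $N$, whose vertices are pairwise non-isomorphic and have normalized volume at least $cN^{-3/2}$.
\end{Prop}

{\em Proof}. Consider $X(\cA)$ from the Introduction. Its coordinate ring is generated by the $\mu_i$ and by the $y_\lambda$, where $\lambda$ runs over the Hilbert bases of the chambers cut out by the lines $\pr a\lambda=0$. Let $a^\perp$ be a primitive vector on such a line. The generators $y_{\pm a^\perp}$ cannot be omitted. The Hilbert basis of a plane cone lies in the triangle spanned by $0$ and its two primitive edge vectors. So the maximal weight is $\max_a\|a^\perp\|$, provided that this is at least $2$.

Put $\rho=\lfloor(N/100)^{1/4}\rfloor$. Let $\cA_0$ be any set of primitive vectors in $[1,\rho]^2$, each with multiplicity $1$. There are at least $2^{c\rho^2}$ choices. Add the vectors $(2\rho,-1)$, $(1,0)$ and $(0,1)$, with multiplicities $1$, $t$ and $t'$. Then
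$$\|(1,2\rho)\|=n_0+t+2\rho t',\qquad0\le n_0\le3\rho^4,$$
where $n_0$ depends only on $\cA_0$. There are two pairs $(t,t')$ with $1\le t\le4\rho$ for which this equals $N$. Their values of $t'$ are consecutive positive integers. Take the pair for which $\|(0,1)\|$ is odd, so that the weights have greatest common divisor $1$. For $a\ne(2\rho,-1)$ we have $\|a^\perp\|\le9\rho^4+N/2<N$. Hence $X=X(\cA)\times\C^{2d-4}$, with weight $1$ on the last factor, has maximal weight $N$.

A torus of rank $d+1$ acts on $X$ with $\omega$ as an eigenform. It is maximal with this property, since a torus which preserves $\theta$ has isotropic orbits. The involution $y_\lambda\mapsto y_{-\lambda}$, combined with the exchange of conjugate coordinates on $\C^{2d-4}$, normalizes this torus. It fixes only the line of the given grading. By the theorem of Xu and Zhuang and the uniqueness of the minimizer, this grading is the minimizer (cf. the hypertoric case in \cite{XZ3}). As $\|\lambda\|\le C\rho^3|\lambda|$, we get $\nvol(X,0)\ge c\rho^{-6}$.

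The germ of $X$ determines the germ of $X(\cA)$, by cancellation \cite{HM}. The evident torus of rank $3$ is maximal in the automorphism group of the completed local ring of $X(\cA)$. Indeed, a torus which commutes with it scales each $y_\lambda$, and hence each $\mu_a$. It therefore acts by a scalar on $\C\mu_1+\C\mu_2$, so its rank is at most $3$.

Maximal tori are conjugate. So the germ determines the set of primitive extremal characters $(\pm a^\perp,\|a^\perp\|)$, up to a linear map. Such a map is determined by the images of three independent members of the set. Thus one germ arises from at most $(2N+1)^9$ sets $\cA_0$. Q.E.D.
\vspace{0.2cm}

We can now put the parts together.

\begin{Thm}
Let $d\ge2$. For large $N$ and small $\varepsilon>0$,
$$c\sqrt N\le\log\mathcal C_d(N)\le C\sqrt N,\qquad c\,\varepsilon^{-1/3}\le\log\mathcal S_d(\varepsilon)\le C\varepsilon^{-1/3}.$$
\end{Thm}

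{\em Proof}. Both lower bounds follow from Proposition \ref{lower}. For the second one, take $N=\lfloor(c/\varepsilon)^{2/3}\rfloor$.

Every germ counted by $\mathcal S_d(\varepsilon)$ is the vertex of a cone with a balanced grading. By Proposition \ref{basis}, its arrangement satisfies condition (a) of Proposition \ref{count} with $M=\varepsilon^{-1/3}$. Proposition \ref{reconstruct} now gives the upper bound for $\mathcal S_d(\varepsilon)$.

If $X$ has maximal weight $N$, Corollary \ref{volN} allows us to take $\varepsilon=cN^{-4d}$. By Propositions \ref{basis} and \ref{flat}, its arrangement satisfies condition (b) with $M=\sqrt N$. By Propositions \ref{count} and \ref{reconstruct}, at most $\exp(C\sqrt N)$ germs $(X,0)$ occur.

It remains to count the conical structures of maximal weight $N$ on a given germ. The graded ring $R$ is recovered from the $\C^*$-action on the completed local ring. This action is conjugate into a fixed maximal torus, of rank at most $2d$. It is then determined by its weights on at most $2d$ characters of $\mathfrak m/\mathfrak m^2$, and these weights lie in $[1,N]$. The weight of $\omega$ is at most $2N$, because two of the generators have nonzero bracket. Finally, the graded ring and the weight of $\omega$ determine $(X,\omega)$, by \cite{Na2}, Theorem 3.1. So each germ contributes at most $2N^{2d+1}$ to $\mathcal C_d(N)$. Q.E.D.

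\end{document}
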